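\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{Sharp damping bounds for microscopic black holes inspired by noncommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how weakly a massless scalar quasinormal mode (QNM) of the noncommutative geometry inspired Schwarzschild black hole can be damped. We prove that every QNM obeys ${\rm Im}\,\sigma\leq-c\min\{1,(\ell+1)\kappa+|{\rm Re}\,\sigma|\}$, where $\sigma$ and $\kappa$ are the frequency and the surface gravity in units of the mass. A single constant $c>0$ serves for all masses, multipoles and overtones. Close to extremality we find all QNMs with damping of order $\kappa$, and we derive a sign rule that decides whether a zero-damped mode lies on the physical sheet or behind the branch cut. The least damped QNM turns out to be a dipole, and the spectral gap is asymptotic to $\Delta_1\kappa$ with $\Delta_1\approx1.8446$. The exactly extreme black hole nevertheless has a positive gap.
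\end{abstract}

\maketitle

\section{Introduction}
If the point source of the Schwarzschild metric is smeared into a Gaussian of width $\sqrt\theta$, the central singularity gives way to a de Sitter core, and horizons exist only above a minimal mass \cite{NSS}. The black hole of minimal mass is extreme and is a candidate for the remnant left by evaporation. Its response to perturbations, and that of its slightly heavier neighbours, is thus a basic test of the model.

So far, the QNMs of this geometry have been studied by approximate or numerical means. The highly damped regime was considered in \cite{Giri}, while \cite{Liang} applied the third order WKB method. For masses near the extreme one, \cite{BKNR} found that this method produces growing scalar modes. The same work observed that higher orders do not converge there, and it used a P\"oschl-Teller approximation to attribute the growth to the method. The spectral computation in \cite{BD} likewise detected no instability, and massive fields were recently treated in \cite{BC}. Spectral computations near extremality also return purely imaginary eigenvalues \cite{BD,dirty}. These lie on the branch cut of the Green function, where, as stressed in \cite{BDS}, a matrix eigenvalue need not be a pole. The mere absence of growing modes follows from the positivity of the potential by a classical argument \cite{Wald}. None of these results says how close to the real axis the QNMs can come, or which of them is the least damped.

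More is known for other black holes. QNM-free strips were obtained for a fixed Schwarzschild-de Sitter black hole in \cite{SZ,BH}, and at high frequency for normally hyperbolic trapping in \cite{Dy}. These results are not uniform as a horizon degenerates. The QNMs of the extreme Reissner-Nordstr\"om metric were put on a rigorous footing in \cite{GW}. Nearly extreme charged black holes have zero-damped modes, whose damping is proportional to the surface gravity. They were studied by formal matching in \cite{ZM}, by exact WKB methods in \cite{LC}, and numerically in \cite{Chen}. Existence proofs in the presence of a cosmological horizon, where there is no branch cut, were given in \cite{Joy,Hintz}. Finally, \cite{Leung} showed that an asymptotically flat black hole can have poles just behind the cut.

Here we prove a lower bound on the damping of all scalar QNMs which is uniform in the mass and in the multipole, and whose dependence on the surface gravity is optimal. We also compute the displacement of the zero-damped modes from the cut. This identifies the fundamental QNM near extremality and gives the exact asymptotics of the spectral gap. To our knowledge these results are new.

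Section II sets up the problem and states the results. Section III treats frequencies that are not small compared with $(\ell+1)\kappa$. The remaining frequencies are handled in Section IV for large $\ell$ and in Section V for fixed $\ell$, where we also locate the zero-damped modes. Two technical derivations are left to the appendices.

\section{The black hole and its quasinormal modes}
Let $M$ be the total mass, $x=r/M$ and $\mu=M/\sqrt\theta$. The line element of \cite{NSS} is
\begin{equation}
ds^2=f\,dt^2-\frac{dr^2}{f}-r^2d\Omega^2,\qquad f=1-\frac{2m}{x},\qquad m=\frac4{\sqrt\pi}\int_0^{\mu x/2}t^2e^{-t^2}dt .
\end{equation}
We include the Schwarzschild metric as the case $\mu=\infty$. With $q=\mu^2x^2/4$ and $b=2\,dm/dx$, repeated integration by parts gives
\begin{equation}\label{S}
\frac{2m}{x}=bS(q),\qquad xf'=b\,[S(q)-1],\qquad S(q)=\sum_{j=0}^\infty\frac{(2q)^j}{(2j+3)!!}.
\end{equation}
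The function $S$ is increasing, and comparison with a geometric series shows that $S(2)<\frac13+\frac4{15}+\frac{16}{105}\cdot\frac95<1$. Hence $S(q)=1$ has a single positive root $q_e$, and $q_e>2$. Since $1-f$ is $\mu$ times a function of $q$ with its maximum at $q_e$, an event horizon $x_h$ exists precisely when $\mu$ is at least a critical value $\mu_e$. Outside the horizon we have $q>q_e$, $f>0$ and $f'>0$.

The surface gravity $\kappa=f'(x_h)/2$ satisfies $2\kappa x_h=1-1/S(q_h)$, where $q_h$ is the horizon value of $q$. It vanishes only for $\mu=\mu_e$, and in that case we write $x_h=x_e$. Since $S'>0$, the quantities $q_h$, $x_h$ and $\mu$ are analytic functions of $\kappa$ near $\kappa=0$. Near the horizon we put
\begin{equation}\label{g}
z=x-x_h,\qquad f=z\,[2\kappa+zg(z)].
\end{equation}
In the extreme case $g(0)$ takes the value
\begin{equation}
g_0=\frac{h}{x_e^2},\qquad h=q_e-1>1 .
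\end{equation}
The values given in \cite{BD} correspond to $\mu_e\approx1.9041$, $x_e\approx1.5873$ and $h\approx1.2838$.

In the sector $|\arg x|\leq\pi/5$, $|x|\geq1$, the function $f$ is holomorphic and depends continuously on $\mu$ in the compact interval $[\mu_e,\infty]$. There, $f-(1-2/x)$ and its derivatives are $\mathcal O(e^{-c|x|^2})$. The letters $c$ and $C$ denote positive constants which, unless $\ell$ has been fixed, are independent of $\mu$, $\ell$ and the frequency. We write $\asymp$ for two-sided bounds with such constants.

For a massless scalar field $r^{-1}\psi\,Y_{\ell m}e^{-i\omega t}$ we set $\sigma=M\omega$, $s=-i\sigma$, $\lambda=\ell(\ell+1)$ and $L=\ell+1$. In the tortoise coordinate $y$, defined by $dy=dx/f$, the radial equation reads
\begin{equation}\label{ode}
\psi_{yy}=(s^2+U)\psi,\qquad U=\frac f{x^2}\,(\lambda+xf')>0 .
\end{equation}
The potential has exactly one critical point, a nondegenerate maximum, which we place at $y=0$. It extends holomorphically to a region $|{\rm Im}\,y|\leq c(1+|{\rm Re}\,y|)$. Define a length scale by $d(t)=1+t$ for $t\geq0$ and $1/d(t)=\kappa+1/(1+|t|)$ for $t<0$. Then, for $y$ in this region and $t={\rm Re}\,y$,
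\begin{gather}
|U(y)|\leq CU(t),\qquad c\min\{1,|t|\}\frac{U(t)}{d(t)}\leq-{\rm sgn}(t)\,U_y(t)\leq C\frac{U(t)}{d(t)},\label{U1}\\
U(t)\asymp L^2\quad(|t|\leq1),\qquad U(t)\leq\frac{CL^2}{d(t)^2}\,e^{-2\kappa|t|}\quad(t<0).\label{U2}
\end{gather}
These facts are derived in Appendix~\ref{appA}.

The boundary conditions require some care, because we shall reach the negative imaginary $\sigma$-axis. Consider first an equation of the form
\begin{equation}\label{end}
F(F\psi_X)_X=(s^2+U)\psi,\qquad F=1+\mathcal O(X^{-1}),\qquad U=\frac{\nu(\nu+1)}{X^2}+\mathcal O(L^2X^{-3}),
\end{equation}
with $F$ and $U$ holomorphic at $X=\infty$. It has an outgoing solution, analytic in $s$, which behaves like $\exp(-s\int dX/F)$ as $X\to\infty$ with $|\arg(sX)|<3\pi/2$ (see Chapter 7 of \cite{Olver}). The Schwarzschild equation has this form with $X=x$ and $\nu=\ell$. We normalise its outgoing solution by $\psi_S\sim e^{-\zeta}(2\zeta)^{-2s}$, where $\zeta=s(x-1)$.

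For general $\mu$, the vector $Y=(\psi,f\psi')$ solves a linear system whose nonzero entries are $1/f$ and $s^2/f+\lambda/x^2+f'/x$. For bounded $s$ and $|x|\geq\max\{L,3\}$ these entries are bounded, and they differ from their Schwarzschild values by $\mathcal O(e^{-c|x|^2})$. Volterra iteration along horizontal half-lines therefore yields a unique solution $\psi_+$, analytic in $s$, such that
\begin{equation}\label{gauss}
|Y_+-Y_S|\leq Ce^{-c|x|^2}|Y_S|,\qquad |x|\geq\max\{L,3\},\quad|\arg x|\leq\pi/5 .
\end{equation}
Here $C$ depends only on a bound for $|s|$. This is the solution that is outgoing at infinity.

If $\kappa>0$, a solution is called ingoing when it equals $z^{s/2\kappa}$ times a function holomorphic at $z=0$. If $\kappa=0$, the variable $X=1/(g_0z)$ brings (\ref{ode}) to the form (\ref{end}) with $F=g/g_0$ and $\nu=\Delta_\ell-1$, where
\begin{equation}\label{Delta}
\Delta_\ell=\frac12+\sqrt{\frac14+\frac{\ell(\ell+1)}{h}} .
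\end{equation}
The ingoing solutions are then the multiples of the outgoing solution of (\ref{end}). We call $\sigma\neq0$ a \emph{resonance} if $\psi_+$ is ingoing. A \emph{QNM} is a resonance on the physical sheet $|\arg s|\leq\pi$, both edges of the cut being included. Resonances come in mirror pairs $\sigma$, $-\overline\sigma$. We shall prove the following three statements.

\medskip
\noindent\textbf{(I) Uniform damping.} There is a constant $c>0$ such that, for all $\mu\in[\mu_e,\infty]$ and all $\ell\geq0$, every QNM satisfies
\begin{equation}\label{main}
{\rm Im}\,\sigma\leq-c\min\left\{1,\ (\ell+1)\kappa+|{\rm Re}\,\sigma|\right\}.
\end{equation}
For $\mu=\mu_e$ every QNM satisfies ${\rm Im}\,\sigma\leq-c$.

\medskip
\noindent\textbf{(II) Zero-damped modes.} Fix $\ell$, write $\Delta=\Delta_\ell$, and fix $\Lambda>0$ with $\Lambda-\Delta$ not an integer. For small $\kappa>0$, the resonances with $|\sigma|\leq\Lambda\kappa$ and $-3\pi/4\leq\arg\sigma\leq\pi/2$ consist of exactly one simple resonance
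\begin{equation}\label{ladder}
\sigma_{\ell n}=-i\kappa\,[\Delta+n+o(1)]
\end{equation}
for each integer $n\geq0$ with $\Delta+n<\Lambda$. It is a QNM precisely when ${\rm Re}\,\sigma_{\ell n}\geq0$. If $\Delta$ is not an integer, then
\begin{equation}\label{real}
{\rm Re}\,\sigma_{\ell n}=\left[C_{\ell n}\sin\pi(\Delta-\ell)+o(1)\right]\kappa^{2\Delta+2\ell+2},
\end{equation}
where $C_{\ell n}>0$ is given in (\ref{Cln}). For the monopole,
\begin{equation}\label{mono}
{\rm Im}\,\sigma_{0n}=-(n+1)\kappa\left[1+\frac{2x_e}{h}\kappa+o(\kappa)\right],\qquad
{\rm Re}\,\sigma_{0n}=-\left[\frac{16\pi x_e^3}{h}(n+1)^4+o(1)\right]\kappa^5 .
\end{equation}

\medskip
\noindent\textbf{(III) The spectral gap.} Let $\gamma(\mu)$ be the infimum of $-{\rm Im}\,\sigma$ over the QNMs of all multipoles. For $\mu$ slightly above $\mu_e$ it is attained only by $\sigma_{10}$ and its mirror image, and
\begin{equation}\label{gap}
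\lim_{\mu\downarrow\mu_e}\frac{\gamma(\mu)}{\kappa}=\Delta_1=\frac12+\sqrt{\frac14+\frac2h}\approx1.8446,\qquad\mbox{whereas}\qquad\gamma(\mu_e)>0 .
\end{equation}

\section{A complex scaling approach}
We show that for every $\varepsilon\in(0,1]$ there is a constant $c_\varepsilon>0$ such that all QNMs satisfy
\begin{equation}\label{high}
|\sigma|\geq\varepsilon L\kappa\quad\Longrightarrow\quad{\rm Im}\,\sigma\leq-c_\varepsilon\min\{1,|\sigma|\}.
\end{equation}
The tool is a dilation about the top of the barrier, as in \cite{BCD,SZ}. What has to be added is uniformity in $\kappa$ and $\ell$.

If ${\rm Im}\,\sigma>0$, the mode is square integrable and $\sigma^2$ is an eigenvalue of the positive operator $-\partial_y^2+U$. This forces $\sigma$ to be real, a contradiction. By the mirror symmetry we may thus write $\sigma=|\sigma|e^{-i\alpha}$ with $0\leq\alpha\leq\pi/2$. Let $\vartheta>0$ be a small angle, to be fixed in terms of $\varepsilon$. If $\alpha\geq\vartheta/2$, then (\ref{high}) is immediate. Otherwise put $a=1+i\tan\vartheta$. Since ${\rm Re}(sa)>0$, the mode decays exponentially at both ends of the line $y=at$, $t\in\mathbb R$, on which
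\begin{equation}\label{scaled}
-a^{-2}\psi_{tt}+U(at)\psi=\sigma^2\psi,\qquad\int|\psi|^2dt=1 .
\end{equation}

Let $T=\{t<0:\kappa|t|\geq\vartheta^{-1/2}\}$. This set is empty for $\kappa=0$, and it lies in $t\leq-1$. Outside $T$ we have $\vartheta|t|\leq2\sqrt\vartheta\,d(t)$, so that (\ref{U1}), Cauchy's estimate and Taylor's formula give
\[
U(at)=U(t)+i\,t\,U_y(t)\tan\vartheta+\mathcal O\!\left(\vartheta^2t^2U(t)/d(t)^2\right).
\]
By the lower bound in (\ref{U1}), the remainder is at most $C\sqrt\vartheta$ times the modulus of the second term. On $T$ we use (\ref{U2}) and the hypothesis $|\sigma|\geq\varepsilon L\kappa$. The outcome is
\begin{equation}\label{sign}
-{\rm Im}\,U(at)\geq c\vartheta\chi^2U(t)\quad(t\notin T),\qquad|U(at)|\leq\delta|\sigma|^2\quad(t\in T),
\end{equation}
with $\chi=\min\{1,|t|\}$ and $\delta=C\varepsilon^{-2}e^{-2/\sqrt\vartheta}$. Now define
\[
\mathcal E=\int|\psi_t|^2dt+\int_{\mathbb R\setminus T}\chi^2U(t)|\psi|^2dt,\qquad I_0=\int_{|t|\leq1}|\psi|^2dt,\qquad I_1=1-I_0 .
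\]
The Poincar\'e inequality on $|t|\leq1/L$, together with $L^2t^2\geq1$ on the rest of $[-1,1]$, would only give $I_0\leq C\mathcal E$. Splitting instead at $|t|=L^{-1/2}$ gives the harmonic oscillator bound $\int_{-1}^1(|\psi_t|^2+L^2t^2|\psi|^2)dt\geq cLI_0$. Hence, by (\ref{U2}),
\begin{equation}\label{I0}
I_0\leq C\mathcal E/L .
\end{equation}
Next, we multiply (\ref{scaled}) by $\chi^2\overline\psi$ and integrate by parts. Since $\chi_t$ is supported in $[-1,1]$, we get $|\sigma|^2I_1\leq C\mathcal E+I_0+\delta|\sigma|^2I_1$. For $\delta\leq1/2$ this means
\begin{equation}\label{I1}
|\sigma|^2I_1\leq C\mathcal E .
\end{equation}
Multiplication of (\ref{scaled}) by $\overline\psi$ gives instead
\begin{equation}\label{id}
\sigma^2=a^{-2}\int|\psi_t|^2dt+\int U(at)|\psi|^2dt .
\end{equation}
By (\ref{sign}) and (\ref{I1}), the imaginary part of this identity yields $c\vartheta\mathcal E\leq2\alpha|\sigma|^2+C\delta\mathcal E$. The constants so far do not depend on $\vartheta$. Since $\delta/\vartheta\to0$ as $\vartheta\to0$, we can fix $\vartheta$ so that the last term is absorbed. Allowing the constants to depend on $\varepsilon$ from now on, we have $\mathcal E\leq C\alpha|\sigma|^2$. Then (\ref{I0}), (\ref{I1}) and the modulus of (\ref{id}) give
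\begin{equation}
1=I_0+I_1\leq C\alpha\left(1+\frac{|\sigma|^2}{L}\right),\qquad|\sigma|^2\leq C\mathcal E+CL^2I_0\leq CL\alpha|\sigma|^2 .
\end{equation}
If $|\sigma|^2\leq L$, the first inequality shows that $\alpha\geq c$. Otherwise it shows that $\alpha\geq cL/|\sigma|^2$, while the second shows that $\alpha\geq c/L$. The product of these two bounds gives $\alpha|\sigma|\geq c$. In both cases (\ref{high}) follows.

\section{The monodromy method}
To complete the proof of (I), it suffices to find $\varepsilon>0$ such that there is no QNM in either of the regions
\begin{equation}\label{low}
\kappa>0,\quad|s|\leq\varepsilon L\kappa,\quad{\rm Re}\,s\geq-\varepsilon;\qquad\qquad\kappa=0,\quad|s|\leq\varepsilon .
\end{equation}
Indeed, for $\kappa>0$ a QNM then either has ${\rm Im}\,\sigma<-\varepsilon$, or it is covered by (\ref{high}) and has $2|\sigma|\geq\varepsilon L\kappa+|{\rm Re}\,\sigma|$. For $\kappa=0$ it has $|\sigma|>\varepsilon$ and is covered by (\ref{high}).

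In this section we exclude (\ref{low}) for all $L$ above a fixed number $L_0$. We continue $\psi_+$ once around the horizon and show that it grows too much to be ingoing. Expressing the ingoing condition through the monodromy is an idea of \cite{MN}, where it was applied to highly damped modes.

We need a WKB estimate with controlled error. Let $P=\sqrt{s^2+U}$ be continuous and nonzero along a piecewise smooth path, let $0<e_0\leq1/8$, and suppose that along the path
\begin{equation}\label{prog}
{\rm Re}(-P\,dy)\geq\tfrac14|P\,dy|,\qquad|P_y|\leq\tfrac18e_0|P|^2 .
\end{equation}
The function $w=-\psi_y/(P\psi)$ obeys $dw=(w^2-1-wP_y/P^2)P\,dy$. At a point where $|w-1|=e_0$ we therefore have
\[
d|w-1|\leq\left[-\tfrac12e_0+e_0^2+\tfrac18e_0(1+e_0)\right]|P\,dy|<0 .
\]
Consequently, if $|w-1|\leq e_0$ at the starting point, then along the whole path
\begin{equation}\label{ric}
|w-1|\leq e_0,\qquad d\ln|\psi|={\rm Re}(-wP\,dy)\geq\tfrac18|P\,dy| .
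\end{equation}

By symmetry and the absence of growing modes we may take $s=|s|e^{-i\beta}$ with $\pi/2\leq\beta\leq\pi$. Our path comes in from infinity along the ray $\arg x=\varphi_0$ and then follows the spiral $x=x_1e^{(1+i)\varphi}$, with $\varphi$ decreasing from $\varphi_0$ to $0$. There are two cases.
\begin{itemize}
\item[(a)] If $\beta\leq3\pi/5$, we take $\varphi_0=\pi/5$, let $x_1$ be a large fixed number, and follow $\psi_+$.
\item[(b)] If $\beta>3\pi/5$, then (\ref{low}) implies $|s|\leq4\varepsilon$. We take $\varphi_0=\beta$ and $x_1=L$. The Gaussian is not small on this path, so we follow the Schwarzschild solution $\psi_S$.
\end{itemize}
In both cases $U=\lambda/x^2$ and $dy=dx$, up to relative errors $\mathcal O(1/x_1)$. On the ray,
\[
e^{2i\varphi_0}P^2=|s|^2e^{2i(\varphi_0-\beta)}+\frac{\lambda}{|x|^2}\left[1+\mathcal O(1/x_1)\right],\qquad|\varphi_0-\beta|\leq\frac{2\pi}5 .
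\]
With the branch $P\to s$ at infinity, this gives $|P|\geq cL/|x|$ and $|\arg(-P\,dy)|\leq2\pi/5+\mathcal O(1/x_1)$. Note that $\cos(2\pi/5)>1/4$. On the spiral $|sx|\leq C\varepsilon L$, so that $-P\,dy$ equals $\sqrt\lambda\,(1+i)|d\varphi|$ up to a small relative error. On both pieces $|P_y|/|P|^2=|U_y|/(2|P|^3)\leq C/L$. Hence (\ref{prog}) holds with $e_0=1/16$ when $\varepsilon$ is small and $L$ is large. Since $w\to1$ at infinity, we obtain $|w-1|\leq1/16$ at $x_1$. In case (b) we have $|P|\asymp1$ at $x_1=L$, and (\ref{gauss}) lets us pass from $\psi_S$ to $\psi_+$ with an error $\mathcal O(e^{-cL^2})$. In either case $\psi_+$ satisfies $|w-1|\leq1/8$ at $x_1$.

Suppose that $\kappa>0$, and fix a small number $\delta_1>0$. We continue along the real axis down to $z=\delta_1\kappa$. For bounded $z\geq\delta_1\kappa$ we have $U\asymp L^2z(\kappa+z)$ and $|U_y|\leq C(\kappa+z)U$, while for large $x$ we have $U\asymp L^2/x^2$ and $|U_y|\leq CU/x$. On the whole segment, therefore,
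\begin{equation}\label{small}
|s|^2\leq C\varepsilon^2|U|,\qquad|U_y|\leq C|U|^{3/2}/L,
\end{equation}
with $C$ depending on $\delta_1$. Thus (\ref{prog}) holds there with $e_0=1/8$.

Finally we set $z=\delta_1\kappa\xi^2$ and let $\xi$ run along the straight segments from $1$ to $i$ and from $i$ to $-1$. This is a closed loop that winds once around $z=0$ and encloses no other zero of $f$. On it $f=2\kappa z[1+\mathcal O(\delta_1)]$, the bounds (\ref{small}) persist, and $P\,dy$ equals $x_h^{-1}\sqrt{2\lambda\delta_1}\,d\xi$ up to a small relative error. Since $\arg(-d\xi)=\mp\pi/4$, condition (\ref{prog}) holds again. By (\ref{ric}), $\ln|\psi_+|$ increases along the loop by at least $c\sqrt{\delta_1}L$. An ingoing solution, however, is multiplied by $e^{i\pi s/\kappa}$, whose modulus is at most $e^{\pi\varepsilon L}$. For $\pi\varepsilon<c\sqrt{\delta_1}$ the solution $\psi_+$ is therefore not ingoing.

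If $\kappa=0$, we stop at $x=3$, where $\psi_+$ has logarithmic derivative $-Pw$ with $|w-1|\leq1/8$. The horizon is now an end of the form (\ref{end}) with $\nu\asymp L$. We follow the ingoing solution along the path of case (b) in the variable $X$, which is admissible for every $\beta$ because $|s|\leq\varepsilon$, and then along the real axis to $x=3$. Since $X$ and $y$ have opposite orientations, its logarithmic derivative there is $+P\widetilde w$ with $|\widetilde w-1|\leq1/8$. The two solutions are independent. This excludes (\ref{low}) for $L\geq L_0$.

\section{QNMs by matched asymptotic expansions}
From now on $\ell$ is fixed and $\Delta=\Delta_\ell$. The division into a far zone and a throat is the usual one \cite{ZM}. The limits involved are proved in Appendix~\ref{appB}.

Let $u$ be the static ($s=0$) solution with $u\sim x^{-\ell}$ at infinity. The function $\phi=u/x$ satisfies $(x^2f\phi')'=\lambda\phi$. Hence $\phi$ and $-x^2f\phi'$ are positive and do not decrease as we move inwards, and $u$ diverges at the horizon. In the extreme case the Frobenius exponents at $z=0$ are $-\Delta$ and $\Delta-1\geq0$, so that
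\begin{equation}\label{A}
u\sim A_\ell\,z^{-\Delta},\qquad A_\ell>0 .
\end{equation}
For $\ell=0$ we have $u=x\int_x^\infty dx/(x^2f)$ and $A_0=1/(g_0x_e)$.

If $s\to0$ with $|\arg s|\leq5\pi/4$ while $\mu\to\mu_0\in[\mu_e,\infty]$, then
\begin{equation}\label{far}
\widehat\psi:=\frac{\ell!}{(2\ell)!}(2s)^\ell\psi_+\longrightarrow u|_{\mu=\mu_0}
\end{equation}
locally uniformly outside the horizon, together with the first derivative. For $\mu=\mu_e$, a multiple of the ingoing solution converges in the same sense to a nonzero static solution that is bounded at the horizon. On the edge $\arg s=\pi$ of the cut, equation (\ref{ode}) is real but $\psi_+$ is not. Its conserved flux is
\begin{equation}\label{flux}
J={\rm Im}\left(\overline{\widehat\psi}\,\widehat\psi_y\right)=(-1)^\ell\pi\left[\frac{\ell!}{(2\ell)!}\right]^2(2s)^{2\ell+2}\,[1+\mathcal O(s)] .
\end{equation}
This is the familiar low frequency strength of the Schwarzschild cut \cite{Leaver}, which depends only on the tail of the potential \cite{Leung}.

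To describe the throat for small $\kappa>0$, put $s=\kappa p$, $Z=g_0z/(2\kappa)$ and $\rho=-\kappa y+{\rm const}$. The constant is chosen so that $e^{-2\rho}/Z\to1$ at the horizon. From (\ref{g}) we get $d\rho/dZ=-1/[2Z(1+Zg/g_0)]$. Thus $e^{-2\rho}$ is analytic in $(Z,\kappa)$, and it equals $Z/(1+Z)$ at $\kappa=0$. Equation (\ref{ode}) becomes
\begin{equation}\label{throat}
\psi_{\rho\rho}=\left(p^2+\frac U{\kappa^2}\right)\psi,\qquad\frac U{\kappa^2}=\sum_{j\geq1}U_j(\kappa)e^{-2j\rho}=\frac{\Delta(\Delta-1)}{\sinh^2\rho}+\mathcal O(\kappa),
\end{equation}
with a potential analytic in $(e^{-2\rho},\kappa)$. The ingoing Frobenius solution is
\begin{equation}\label{rec}
\psi_-=e^{-p\rho}\sum_{j\geq0}c_je^{-2j\rho},\qquad c_0=1,\qquad4j(j+p)c_j=\sum_{i=1}^jU_ic_{j-i}.
\end{equation}
It is real for real $p$, and $\psi_-/\Gamma(1+p)$ is analytic in $(p,\kappa)$. At $\kappa=0$ it reduces to
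\[
E(\rho,p)=e^{-p\rho}\,{}_2F_1(\Delta,1-\Delta;1+p;-Z).
\]
Let $Q(\rho,p)$ be the solution of (\ref{throat}) at $\kappa=0$ with $Q\sim\rho^\Delta$ as $\rho\to0$. It is even in $p$. As $\kappa\to0$,
\begin{equation}\label{near}
\widetilde\psi:=A_\ell^{-1}(\kappa/g_0)^\Delta\,\widehat\psi\longrightarrow Q
\end{equation}
together with the first derivative, locally uniformly in $\rho>0$ and uniformly for $0<|p|\leq\Lambda$, $|\arg p|\leq5\pi/4$.

Consider the Wronskian $\mathcal D_\kappa(p)=\psi_-\partial_\rho\widetilde\psi-\widetilde\psi\,\partial_\rho\psi_-$. The resonances are the zeros of $\mathcal D_\kappa/\Gamma(1+p)$. This remains true at negative integer $p$, where $\psi_-/\Gamma(1+p)$ vanishes identically precisely when all solutions are ingoing. For large $Z$ we have $E\sim\Gamma(1+p)\Gamma(2\Delta-1)Z^{\Delta-1}/[\Gamma(\Delta)\Gamma(\Delta+p)]$ and $Z\sim1/(2\rho)$. Hence, uniformly in the above range of $p$,
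\begin{equation}\label{D0}
\frac{\mathcal D_\kappa(p)}{\Gamma(1+p)}\longrightarrow\frac{\mathcal D_0(p)}{\Gamma(1+p)}=\frac N{\Gamma(\Delta+p)},\qquad N=\frac{2^{1-\Delta}\Gamma(2\Delta)}{\Gamma(\Delta)} .
\end{equation}
Hurwitz's theorem now gives (\ref{ladder}), including the simplicity of these resonances and the absence of any others.

We can also finish the proof of (I). Suppose that for some $L<L_0$ no $\varepsilon$ makes (\ref{low}) free of QNMs. Then there is a sequence of QNMs with $s\to0$ and $\mu\to\mu_0$, along which either $\kappa=0$ or $p\to0$. If $\kappa=0$ along the sequence, or if $\mu_0>\mu_e$, the ingoing solution tends to a nonzero static solution bounded at the horizon. By (\ref{far}) this limit would be proportional to $u$, which is unbounded. In the remaining case $\kappa\to0$ and $p\to0$, which contradicts (\ref{D0}). This proves (I).

It remains to decide on which side of the cut the resonances (\ref{ladder}) lie. The displacement is far smaller than the error in (\ref{D0}), but the flux (\ref{flux}) isolates it. We work with the mirror resonance near $\arg s=\pi$, for which ${\rm Im}\,s={\rm Re}\,\sigma_{\ell n}$.

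Assume first that $\Delta$ is not an integer. At $p_n=-\Delta-n$ we have $Q=b_nE$ for a real constant $b_n$. Choose $\rho_0$ with $Q(\rho_0,p_n)\neq0$ and set
\[
G_\kappa(p)=\left[\frac{\partial_\rho\widetilde\psi}{\widetilde\psi}-\frac{\partial_\rho\psi_-}{\psi_-}\right]_{\rho=\rho_0}.
\]
On a small disc around $p_n$ this function is analytic and converges uniformly to $G_0=\mathcal D_0/(EQ)$. The derivative $G_0'(p_n)=b_n\mathcal D_0'(p_n)/Q^2$ is real and nonzero. For real $p$ the solution $\psi_-$ is real, and so
\[
{\rm Im}\,G_\kappa(p)=-\frac{(\kappa/g_0)^{2\Delta}J}{\kappa A_\ell^2\,|\widetilde\psi(\rho_0)|^2}.
\]
If $p'+ip''$ is the zero of $G_\kappa$, integration along the vertical segment gives $0=G_\kappa(p')+ip''[G_0'(p_n)+o(1)]$. The imaginary part of this equation yields
\begin{equation}\label{shift}
{\rm Im}\,s=\kappa p''=\frac{(\kappa/g_0)^{2\Delta}J}{A_\ell^2\,b_n\mathcal D_0'(p_n)}\,[1+o(1)],
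\end{equation}
with $J$ evaluated at $s=\kappa p'$. To find $b_n$, we take the Wronskian of $Q=b_nE(\cdot,p_n)$ with $E(\cdot,-p_n)$. Since $Q$ is even in $p$, this gives $\mathcal D_0(-p_n)=-2p_nb_n$. From (\ref{D0}) and the reflection formula we then obtain
\begin{equation}
b_n=\frac{N\Gamma(\Delta+n)}{2\Gamma(2\Delta+n)},\qquad\mathcal D_0'(p_n)=(-1)^nn!\,N\,\Gamma(1-\Delta-n),\qquad b_n\mathcal D_0'(p_n)=\frac{\pi\,n!\,N^2}{2\Gamma(2\Delta+n)\sin\pi\Delta}.
\end{equation}
Inserting this and (\ref{flux}) into (\ref{shift}) proves (\ref{real}) with
\begin{equation}\label{Cln}
C_{\ell n}=2^{2\Delta+2\ell+1}(\Delta+n)^{2\ell+2}\,\frac{\Gamma(2\Delta+n)}{n!}\left[\frac{\ell!\,\Gamma(\Delta)}{(2\ell)!\,\Gamma(2\Delta)\,A_\ell\,g_0^\Delta}\right]^2 .
\end{equation}

For $\ell=0$ we have $\Delta=1$ and $Q=\sinh(p\rho)/p$. The potential in (\ref{throat}) is now of first order in $\kappa$:
\[
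\frac U{\kappa^2}=\frac{2\kappa x_e}{h}\,\frac{\cosh\rho}{\sinh^3\rho}+\mathcal O(\kappa^2),\qquad U_j=\frac{8\kappa x_e}{h}j^2+\mathcal O(\kappa^2).
\]
Put $j=n+1$ and $r_j=2jx_e/h$. The function $(p+j)\psi_-$ is analytic near $(p,\kappa)=(-j,0)$. By (\ref{rec}), its Taylor series begins with $(p+j)e^{j\rho}+\kappa r_je^{-j\rho}$. Setting $p=-j+\kappa\tau$, we find that, locally uniformly in $\tau\neq0$,
\[
\psi_-\longrightarrow e^{j\rho}+\frac{r_j}\tau e^{-j\rho},\qquad\mathcal D_\kappa\longrightarrow1+\frac{r_j}\tau .
\]
The resonance therefore lies at $\tau=-r_j+o(1)$, which is the first formula in (\ref{mono}). At $\tau=-r_j$ the limit of $\psi_-$ is $2jQ$, and the limit of $\partial_\tau\mathcal D_\kappa$ is $-1/r_j$. Repeating the preceding argument in the variable $\tau$ gives (\ref{shift}) with $b_n\mathcal D_0'(p_n)$ replaced by $-1/(2j\kappa r_j)$. Since $A_0g_0=1/x_e$ and $J=4\pi j^2\kappa^2[1+o(1)]$, the second formula in (\ref{mono}) follows. This proves (II).

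We turn to (III). Since $h>1$, we have $1<\Delta_1<2$, and (\ref{real}) shows that $\sigma_{10}$ is a QNM for small $\kappa$. Conversely, consider any QNM with $-{\rm Im}\,\sigma\leq2\kappa$. For small $\kappa$, the bound (\ref{main}) forces $L\leq C$ and $|\sigma|\leq C\kappa$. By (II), this QNM is one of finitely many $\sigma_{\ell n}$ or a mirror image of one. The monopole resonances are not QNMs, by (\ref{mono}). Among the others, $\Delta_\ell+n$ is smallest for $(\ell,n)=(1,0)$ only. This proves the limit in (\ref{gap}), and $\gamma(\mu_e)>0$ is part of (I).

The sign rule (\ref{real}) sorts the multipoles into alternating blocks. With $h\approx1.2838$, formula (\ref{Delta}) gives $0<\Delta_\ell-\ell<1$ for $1\leq\ell\leq8$, so these zero-damped modes are QNMs. It gives $-1<\Delta_\ell-\ell<0$ for $9\leq\ell\leq16$, so these lie behind the cut. The increments of $\Delta_\ell-\ell$ tend to $h^{-1/2}-1\in(-1,0)$, and therefore each sign occurs for infinitely many $\ell$. Since $\Delta_\ell\leq\ell+1$, it follows that the term $(\ell+1)\kappa$ in (\ref{main}) is of optimal order in both $\kappa$ and $\ell$.

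\section{Conclusions}
The conclusion of \cite{BKNR,BD} that scalar QNMs do not grow has been strengthened to the bound (\ref{main}), valid for every mass, multipole and overtone. Modes whose real part stays away from zero are damped at a rate that remains bounded below as the black hole cools. Only modes near $\sigma=0$ can approach the real axis, and those with damping of order $\kappa$ are the modes (\ref{ladder}). The least damped QNM near extremality is a dipole. Its real part is of order $\kappa^{2\Delta_1+4}\approx\kappa^{7.69}$, so it is easily mistaken for a purely imaginary mode. The monopole resonance near $-i\kappa$ is less damped, but it lies behind the cut, at a distance of order $\kappa^5$.

The constant $c$ in (\ref{main}) comes in part from compactness arguments, and we have not evaluated it. Our statements concern the resonances of a test scalar field. They do not address gravitational perturbations or the contribution of the cut to the signal. In particular, the positive gap at $\mu=\mu_e$ does not exclude power law tails or the growth of transversal derivatives along an extreme horizon \cite{Aretakis}.

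\appendix
\section{Derivation of the estimates (\ref{U1}) and (\ref{U2})}\label{appA}
Let $V=U/L^2$, and include $\ell=\infty$ by setting $V=f/x^2$ in that case. Then $V$ depends continuously on $(\mu,\ell)$ in a compact parameter set. We first show that every critical point of $V$ is a nondegenerate maximum. Since $V$ is positive and vanishes at both ends, there is then exactly one.

Put $D=x\,d/dx$, $k=Df>0$, $B=2q-2>2$ and $\eta=B-2-4/B$. Direct differentiation gives $Dk=-k+Bb$ and $D(Bb)=-\eta Bb$. With (\ref{S}), the function $R=Dk/k$ thus satisfies
\begin{equation}\label{R}
R+1=\frac B{S-1}>0,\qquad DR=-(R+1)(R+\eta).
\end{equation}
Both $R$ and $\eta$ depend only on $q$, and $R+\eta\to+\infty$ as $q\downarrow q_e$. At a first zero of $R+\eta$ we would have $D(R+\eta)=D\eta>0$, which is impossible. Hence $R$ is strictly decreasing. It follows that
\[
Rf=R\int_{x_h}^xk\,\frac{dx}x<\int_{x_h}^xRk\,\frac{dx}x\leq k,
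\]
so that $R<v$, where $v=k/f$. With $\varsigma=k/(\lambda+k)\in[0,1]$ we find
\begin{equation}
D\ln V=v+\varsigma R-2,\qquad D^2\ln V=v(R-v)+\varsigma(1-\varsigma)R^2+\varsigma\,DR .
\end{equation}
Consider a critical point. If $-1\leq R\leq0$, then $v\geq2$ and $D^2\ln V\leq-4+1/4<0$. This also covers $\mu=\infty$, where $R\equiv-1$. If $R>0$, then $v\leq2$, and $k$ increases on $(x_h,x)$. Thus $f\leq k\ln(x/x_h)$, which gives $\ln(x/x_h)\geq1/2$. Hence $q\geq e\,q_h>5$ and $\eta>0$. By (\ref{R}) we have $DR<-R^2$, and again $D^2\ln V<0$.

By the implicit function theorem, the maximum depends continuously on the parameters. Compactness then gives (\ref{U1}) and (\ref{U2}) on any fixed bounded $t$-interval, with a holomorphic extension to a fixed neighbourhood of it. Only the two ends remain.

Let $y_1$ correspond to a large fixed $x_1$. Integrating $dx/dy=f$ along rays gives $x=x_1+(y-y_1)[1+\mathcal O(1/x_1)]$ for $|\arg(y-y_1)|\leq\pi/6$. In this sector $|U|\asymp\lambda|x|^{-2}+|x|^{-3}$, and on the real axis $1\leq-xU_y/U\leq4$. This is (\ref{U1}) at infinity.

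At the horizon, $g$ is holomorphic and uniformly bounded on a fixed disc. Choose $\kappa_0>0$ such that $g(0)\geq g_0/2$ for $\kappa\leq\kappa_0$. Let $H=1/z$, let $y_2$ correspond to a large fixed value $H_2$, and put $\xi=y_2-y$. Then $dH/d\xi=2\kappa H+g(1/H)$. Along a ray with $|\arg\xi|\leq\pi/4$, and as long as $|H|\geq H_2/2$, we obtain
\begin{equation}
e^{-2\kappa\xi}H=H_2+g(0)\,\frac{1-e^{-2\kappa\xi}}{2\kappa}+\mathcal O\!\left(\frac{n_\xi}{H_2}\right),\qquad n_\xi=\min\{|\xi|,1/\kappa\}.
\end{equation}
The fraction multiplying $g(0)$ is read as $\xi$ when $\kappa=0$. Its real part and its modulus are both comparable to $n_\xi$. For $\kappa\leq\kappa_0$ this term dominates the error, and for $\kappa\geq\kappa_0$ both are bounded independently of $H_2$. For large $H_2$, the real part of the right-hand side is therefore at least $3H_2/4+cn_\xi$. The solution thus exists in the whole sector, and
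\[
|z|\asymp\frac{e^{-2\kappa|t|}}{d(t)},\qquad\kappa+|z|\asymp\frac1{d(t)} .
\]
For small real $z$ we have $f\asymp z(\kappa+z)$ and $f'\asymp\kappa+z$, and the corresponding upper bounds hold for complex $z$. This gives the first bound in (\ref{U1}) and the second in (\ref{U2}). Finally,
\[
\frac{U_y}U=f'-\frac{2f}x+\frac{fk'}{\lambda+k}.
\]
The second term is $\mathcal O(z(\kappa+z))$. The third is $\mathcal O(z)$, so it is negligible for $\kappa\geq\kappa_0$, and it is nonnegative for $\kappa\leq\kappa_0$. Hence $U_y/U\asymp\kappa+z\asymp1/d$, which completes (\ref{U1}).

\section{Derivation of the limits (\ref{far}), (\ref{flux}) and (\ref{near})}\label{appB}
We use the following consequence of Gronwall's inequality. Let $\phi(\tau)$, $\tau\geq0$, solve a linear second order equation. Suppose that its coefficients differ from constants by functions whose moduli have total integral $\eta$ over $[0,\tau]$, and that the constant coefficient equation has real characteristic roots $a_1>a_2$. The unperturbed propagator is $\mathcal O(e^{a_1\tau})$, and so
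\begin{equation}\label{gron}
\left|e^{-a_1\tau}(\phi,\phi_\tau)-(1,a_1)\right|\leq C(\eta_0+\eta)e^{C\eta},
\end{equation}
where $\eta_0$ is the value of the left-hand side at $\tau=0$.

In the Schwarzschild case, $\Psi=\sqrt f\,\psi_S$ satisfies, with $\zeta=s(x-1)$,
\[
\Psi_{\zeta\zeta}=\left[\frac{(\zeta+s)^2}{(\zeta-s)^2}+\frac\lambda{\zeta^2-s^2}-\frac{s^2}{(\zeta^2-s^2)^2}\right]\Psi=\left[1+\frac{4s}\zeta+\frac\lambda{\zeta^2}+\mathcal O\!\left(\frac{s^2}{\zeta^2}\right)\right]\Psi ,
\]
where the last form holds for $\zeta$ bounded away from zero. Without the remainder this is Whittaker's equation. Volterra iteration on $\zeta\geq1$, followed by continuation along paths of bounded length, gives
\begin{equation}\label{whit}
\Psi=W_{-2s,\ell+1/2}(2\zeta)+\mathcal O(s^2)
\end{equation}
on compact subsets of the Riemann surface of $\ln\zeta$. By 13.2.9 and 13.14.3 in \cite{DLMF}, $W_{-2s,\ell+1/2}(\xi)=a(\xi)+\widetilde a(\xi)\ln\xi$. Here $a$ and $\widetilde a$ are Laurent series, with real coefficients for real $s$, whose leading terms are
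\begin{equation}\label{lead}
a\sim\frac{(2\ell)!}{\Gamma(\ell+1+2s)}\,\xi^{-\ell},\qquad\widetilde a\sim\frac{\xi^{\ell+1}}{(2\ell+1)!\,\Gamma(2s-\ell)} .
\end{equation}

Fix a small $\delta>0$. By (\ref{gauss}), (\ref{whit}) and (\ref{lead}), at $x=\delta/|s|$ we have $(x^\ell\widehat\psi,\,x^{\ell+1}\widehat\psi')=(1,-\ell)+\mathcal O(\delta)+o(1)$. For $3\leq x\leq\delta/|s|$, the radial equation is the Euler equation $x^2\psi''=\lambda\psi$, with coefficients perturbed by $\mathcal O(1/x+|s|^2x^2)$. Applying (\ref{gron}) in the variable $-\ln x$, with roots $\ell$ and $-\ell-1$, gives $x^\ell\widehat\psi=1+\mathcal O(1/x+\delta)+o(1)$ and a corresponding bound for the derivative. The family $\widehat\psi$ is thus precompact. Since $\delta$ is arbitrary, each limit point is a static solution equal to $x^{-\ell}[1+\mathcal O(1/x)]$, that is, $u$. This proves (\ref{far}).

The extreme horizon is treated in the same way. In (\ref{end}) put $\zeta=sX$. Then $\sqrt F\psi$ solves Whittaker's equation with first parameter $\mathcal O(s)$, up to a remainder $\mathcal O(s/\zeta^2)$. Suitably normalised, it tends to $W_{0,\nu+1/2}(2\zeta)$, which behaves like a nonzero multiple of $\zeta^{-\nu}$ at the origin. By (\ref{gron}), a multiple of the ingoing solution converges to the static solution that behaves like $X^{-\nu}$. It is bounded at the horizon because $\nu=\Delta-1\geq0$.

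For $\arg s=\pi$ the flux of $\psi_+$ is independent of $x$. Letting $x\to\infty$ in (\ref{gauss}) shows that it equals the flux ${\rm Im}(\overline\Psi\,\Psi_x)$ of $\psi_S$. On $\arg\xi=\pi$, the real and imaginary parts of the Whittaker function are $a+\widetilde a\ln|\xi|$ and $\pi\widetilde a$. Their Wronskian is constant, and (\ref{lead}) gives
\[
{\rm Im}\left(\overline W\,W_\xi\right)=\frac\pi{\Gamma(\ell+1+2s)\,\Gamma(2s-\ell)}=2\pi(-1)^\ell s+\mathcal O(s^2).
\]
The error in (\ref{whit}) changes this by $\mathcal O(s^2)$. Multiplying by $d\xi/dx=2s$ and by the squared normalisation factor in (\ref{far}) gives (\ref{flux}).

Finally, let $\kappa\to0$ with $|s|\leq\Lambda\kappa$. For $\kappa\leq z\leq\delta$, equations (\ref{g}) and (\ref{ode}) give
\[
z^2\psi''+\left[2+\mathcal O(z+\kappa/z)\right]z\psi'=\left[\Delta(\Delta-1)+\mathcal O(z+\kappa/z)\right]\psi .
\]
By (\ref{far}) and (\ref{A}), the data of $\widehat\psi$ at $z=\delta$ agree with those of $A_\ell z^{-\Delta}$ up to a relative error $\eta_\delta+o(1)$, where $\eta_\delta\to0$ as $\delta\to0$. We apply (\ref{gron}) in the variable $-\ln z$, with roots $\Delta$ and $1-\Delta$, and obtain
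\[
A_\ell^{-1}z^\Delta\widehat\psi=1+\mathcal O(\kappa/z+\delta+\eta_\delta)+o(1),
\]
again with a corresponding bound for the derivative. Since $z=2\kappa Z/g_0$ and $\delta$ is arbitrary, every limit point of $\widetilde\psi$ solves (\ref{throat}) at $\kappa=0$ and equals $(2Z)^{-\Delta}[1+\mathcal O(1/Z)]=\rho^\Delta[1+\mathcal O(\rho)]$. It is therefore $Q$. The argument applies along every sequence of admissible $p$, so the convergence in (\ref{near}) is uniform.

\end{document}
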